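\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\setcitestyle{round}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}

\title{Testing independence of a categorical variable without assumptions on the covariate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"ormann and Strenger-Galvis proposed a nearest neighbour test of independence between a categorical variable and a covariate in a separable metric space. They obtained a $\chi^2$ limit under two conditions on the nearest neighbour graph. We prove that the limit holds for every distribution of the covariate, and we give a Berry--Esseen bound whose order cannot be improved in general. The corresponding statement under the alternative is false: we construct a functional covariate which determines the response, while the test almost surely stops rejecting. A tuning-free rewiring of the graph removes this defect. The resulting estimator and test are strongly consistent for every joint distribution, and the level error is $O(n^{-1/2})$ uniformly over all covariates and all separable metric spaces.
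\end{abstract}

\section{Introduction}

Consider a response $Y$ with $K$ unordered levels and a covariate $X$ in a separable metric space $(\mathcal H,d)$. We ask what must be assumed about the law of $(X,Y)$ when nearest neighbours are used to measure dependence and to test
$$\mathcal H_0\colon\ X\text{ is independent of }Y.$$

Building on \citet{C21} and \citet{AC}, \citet{HSG} introduced a coefficient $\psi(X,Y)$ that does not depend on the labelling of the levels. They estimate it from the contingency table of the pairs $(Y_i,Y_{N(i)})$, where $X_{N(i)}$ is the nearest neighbour of $X_i$. Let $L_n$ be the largest in-degree of the nearest neighbour graph, and let $W_n$ be the fraction of indices with $N(N(i))=i$. Their main result (Theorem~4) says that a quadratic form $\I_n$ in this table is asymptotically $\chi^2((K-1)^2)$ under $\mathcal H_0$, provided that nearest neighbours are unique and
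\begin{itemize}
\item[(A1)] $L_n=o_P(n^{1/4})$,
\item[(A2)] $P(W_n\le 1-b)\to1$ for some $b>0$.
\end{itemize}
Their consistency results also use a continuity condition, which we call (A3). It is their Assumption~1, and it holds if $\mathcal H$ is Euclidean or if the functions $x\mapsto P(Y=k|X=x)$ are almost everywhere continuous.

Condition (A1) is a real restriction. \citet[Theorem~2]{HS} construct random curves with the covariance of Brownian motion for which $L_n$ grows at least like $n^{1/3}$, up to a slowly varying factor. For other covariances the exponent comes arbitrarily close to one. Degree conditions are common in this area. For the nearest neighbour graph, \citet{DGS} and \citet{HuS} require bounded degrees, and the recent work of \citet{CHC} requires bounded in-degrees at distinct points. For edge-count tests, \citet{ZC} allow growing degrees, and \citet{ABD} characterize asymptotic normality of the two-colour edge count along an arbitrary sequence of graphs. These results concern other statistics, and they are stated through conditions on the graph.

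Our objective is to decide whether (A1)--(A3) can be dropped altogether. Under $\mathcal H_0$ they can. Theorem~\ref{thm:main} shows that for every law of $X$, with atoms and ties allowed,
$$\sup_z\big|P(\I_n\le z)-P\big(\chi^2((K-1)^2)\le z\big)\big|\le C\Big(P\big(N(1)=N(2)\big)+n^{-1/2}\Big)\longrightarrow0,$$
where $C$ depends only on the law of $Y$. Under the alternative they cannot. Theorem~\ref{thm:counter} gives an example in $L^2[0,1]$ in which $Y$ is a function of $X$ and $L_n$ is polylogarithmic, but $\I_n=0$ for all large $n$. We then modify the graph so that the same formulas give an estimator and a test which need none of the three conditions (Theorem~\ref{thm:est} and Corollary~\ref{cor:test}).

Section~\ref{sec:measure} treats estimation and Section~\ref{sec:test} testing. Section~\ref{sec:sharp} shows that the error bound is sharp, and all proofs are collected in Section~\ref{sec:proofs}.

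Throughout, $K\ge2$ is fixed, $r=K-1$, and $p_k=P(Y=k)>0$. Positive constants $c,C$ depend only on $(p_1,\dots,p_K)$ and may change from line to line. We write $G$ for the distribution function of $\chi^2(r^2)$, $M'$ for the transpose of $M$, and $|\cdot|$ for the Euclidean or Frobenius norm. Further, $\|\xi\|_s=(\ev|\xi|^s)^{1/s}$, and $A\succeq B$ means that $A-B$ is positive semidefinite.

\section{The dependence measure}\label{sec:measure}

Put $Q_k(x)=P(Y=k|X=x)$ and $p_{k,l}=\ev Q_k(X)Q_l(X)$. The coefficient of \citet{HSG} is
$$\psi(X,Y)=\frac1r\sum_{k,l=1}^K\frac{(p_{k,l}-p_kp_l)^2}{p_kp_l}.$$
By their Theorem~1 it lies in $[0,1]$, vanishes exactly under $\mathcal H_0$, and equals one exactly when $Y$ is a function of $X$.

\subsection{Nearest neighbour estimation}

Let $(X_i,Y_i)$, $i\ge1$, be i.i.d.\ copies of $(X,Y)$. A \emph{neighbour map} is a map $g$ from $\{1,\dots,n\}$ to itself without fixed points. Its in-degrees are $\ell_j=\#\{i\colon g(i)=j\}$, and we set
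$$\Delta(g)=\frac1{n^2}\sum_{j=1}^n\ell_j^2\in\Big[\frac1n,1\Big],\qquad W(g)=\frac1n\#\{i\colon g(g(i))=i\}.$$
Let $\widehat p_{k,l}=n^{-1}\#\{i\colon Y_i=k,\ Y_{g(i)}=l\}$, with row sums $\widehat p_k$ and column sums $\widehat q_l$. With the convention $0/0=0$, define
$$\widehat\psi(g)=\frac1r\sum_{k,l=1}^K\frac{(\widehat p_{k,l}-\widehat p_k\widehat q_l)^2}{\widehat p_k\widehat q_l}.$$

The nearest neighbour map $N$ breaks ties at random. Among the indices $j\le n$, $j\ne i$, that minimize $d(X_i,X_j)$, it selects the one with the smallest $\vartheta_{ij}$. Here the $\vartheta_{ij}$ are i.i.d.\ uniform and independent of the data. The estimator of \citet{HSG} is $\widehat\psi(N)$, and $W_n=W(N)$. Without (A3) this estimator can fail completely.

\begin{Theorem}\label{thm:counter}
There is a compactly supported random element $X$ of $L^2[0,1]$, for which $d(X_1,X_2)$ has a continuous distribution, and a binary variable $Y=f(X)$ with $p_1=p_2=1/2$, such that almost surely, for all large $n$,
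$$Y_{N(i)}=2\ \text{ for every }i\le n\qquad\text{and}\qquad L_n\le2+4(\log n)^5.$$
In particular $\psi(X,Y)=1$, whereas $\widehat\psi(N)=0$ for all large $n$.
\end{Theorem}

\begin{Remark}
The example puts mass on both the nodes and the ends of a tree. This idea goes back to Preiss's work on differentiation of measures \citep[see][]{P}, which \citet{CG} used to show that nearest neighbour classifiers can be inconsistent. For our purpose every single neighbour must have the wrong level while the degrees stay small.
\end{Remark}

\subsection{Universally consistent estimation}

For each $j$ with $N^{-1}(j)\neq\emptyset$, list the elements $i_1,\dots,i_s$ of $N^{-1}(j)$ by increasing distance from $X_j$, breaking ties by index. Define
$$N^*(i_1)=j,\qquad N^*(i_t)=i_{t-1}\quad(2\le t\le s).$$
Thus each star of the graph is replaced by a chain, as in the familiar first-child, next-sibling representation of a tree. Given $N$ and its edge lengths, this takes $O(n\log n)$ operations.

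\begin{Theorem}\label{thm:est}
For every separable metric space and every law of $(X,Y)$, we have $\widehat\psi(N^*)\to\psi(X,Y)$ almost surely.
\end{Theorem}

\begin{Remark}
The proof is the argument of \citet{St} for graphs with short edges and bounded degrees; compare \citet{DGS}. The point is that $N^*$ has both properties in every space. Universal consistency by other means is known: \citet{C24} uses a Borel isomorphism with a subset of the line, and \citet{HKSW} use metric nets for classification.
\end{Remark}

\section{Testing for independence}\label{sec:test}

Let $\Gamma=(p_k1\{k=l\}-p_kp_l)_{k,l\le r}$, and let $\widehat\Gamma$ be the same matrix with $\widehat p_k$ in place of $p_k$. For a neighbour map $g$ put
\begin{gather*}
B=\sqrt n\,(\widehat p_{k,l}-\widehat p_k\widehat q_l)_{k,l\le r},\\
\widehat\Sigma((k_1,l_1),(k_2,l_2))=\widehat\Gamma_{k_1k_2}\widehat\Gamma_{l_1l_2}+W(g)\,\widehat\Gamma_{k_1l_2}\widehat\Gamma_{l_1k_2}.
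\end{gather*}
Define $\I_n(g)=\mathrm{vec}(B)'\widehat\Sigma^{-1}\mathrm{vec}(B)$, with the value zero if $\widehat\Sigma$ is singular. Multiplying out shows that $\I_n(N)$ is the statistic $\I_n$ of \citet{HSG}. As an operator on matrices, $\widehat\Sigma$ maps $M$ to $\widehat\Gamma(M+W(g)M')\widehat\Gamma$. Hence, if $w=W(g)<1$ and all $\widehat p_k>0$,
\begin{equation}\label{eq:form}
\I_n(g)=\mathcal Q_w\big(\widehat\Gamma^{-1/2}B\widehat\Gamma^{-1/2}\big),\qquad
\mathcal Q_w(M)=\frac{|M+M'|^2}{4(1+w)}+\frac{|M-M'|^2}{4(1-w)}.
\end{equation}

We need two facts about the graph. The first shows that (A2) always holds.

\begin{Lemma}\label{lem:mutual}
For every law of $X$ and every $n\ge2$, we have $P(W(N)>0.98)\le\sqrt2\,e^{-n/20}$.
\end{Lemma}

The second replaces (A1). In the absence of ties, the convergence $\rho_n\to0$ is Lemma~3 of \citet{HS}.

\begin{Lemma}\label{lem:hubs}
Let $\rho_n=P(N(1)=N(2))$. For every law of $X$ we have $\rho_n\to0$ and $\ev\Delta(N)=1/n+(1-1/n)\rho_n$.
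\end{Lemma}

We can now state the main result.

\begin{Theorem}\label{thm:main}
(i) For every deterministic neighbour map $g$ with $W(g)\le0.98$,
\begin{equation}\label{eq:BE}
\sup_z|P(\I_n(g)\le z)-G(z)|\le C\big(\Delta(g)+n^{-1/2}\big).
\end{equation}
(ii) If $X$ and $Y$ are independent, then for all $n\ge2$,
$$\sup_z|P(\I_n(N)\le z)-G(z)|\le C\big(\rho_n+n^{-1/2}\big).$$
In particular, $\I_n(N)$ converges in distribution to $\chi^2((K-1)^2)$ for every law of $X$ on every separable metric space.
\end{Theorem}

So the test of \citet{HSG} always has the correct asymptotic level. It is not always consistent. In Theorem~\ref{thm:counter} we eventually have $B=0$, so the power tends to zero although (A1) and (A2) hold. The rewired graph is valid under both hypotheses.

\begin{Corollary}\label{cor:test}
(i) If $X$ and $Y$ are independent, then
$$\sup_z|P(\I_n(N^*)\le z)-G(z)|\le Cn^{-1/2}.$$
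(ii) For every law of $(X,Y)$, almost surely
$$\frac{1+W(N^*)}{n}\,\I_n(N^*)\to(K-1)\,\psi(X,Y).$$
Hence, under any alternative, the test that rejects when $G(\I_n(N^*))>1-\alpha$ almost surely rejects for all large $n$.
\end{Corollary}

\begin{Remark}
Under (A3) and without ties, the proof of Theorem~2 in \citet{HSG} shows that $\widehat p_{k,l}\to p_{k,l}$ in probability for the map $N$. Our proof of (ii) then applies to $N$, with convergence in probability. Thus (A1) can also be removed from their Corollary~2 on consistency of the test, while (A3) cannot.
\end{Remark}

\section{Sharpness of the error bound}\label{sec:sharp}

Neither term in \eqref{eq:BE} can be replaced by one of smaller order.

\begin{Proposition}\label{pr:sharp}
Let $K=2$ and $p_1=p_2=1/2$. There are constants $c,C_0>0$ with the following properties.

(i) For all integers $m,n$ with $C_0\le m\le\sqrt n/C_0$ there is a law of $X$ on a Euclidean space such that $\rho_n=1/m+O(1/n)$ and, under $\mathcal H_0$,
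$$P(\I_n(N)\le1)-G(1)\ge c/m.$$

(ii) If $n\ge C_0$ and all in-degrees of $g$ are at most two, then the left side of \eqref{eq:BE} is at least $cn^{-1/2}$.
\end{Proposition}

By (i), the convergence in Theorem~\ref{thm:main}(ii) is not uniform in the law of $X$, in contrast to Corollary~\ref{cor:test}(i). We prove lower bounds only in this binary case, and we have not optimized any constants.

\section{Proofs}\label{sec:proofs}

\subsection{Properties of the graphs}

\begin{Lemma}\label{lem:short}
(i) Almost surely, $n^{-1}\sum_{i\le n}\min\{1,d(X_i,X_{N(i)})\}\to0$.

(ii) $N^*$ is a neighbour map with in-degrees at most two. Moreover, $W(N^*)\le W(N)$ and $d(X_i,X_{N^*(i)})\le2d(X_i,X_{N(i)})$.
\end{Lemma}

\begin{proof}
(i) Given $\delta>0$, separability provides finitely many disjoint Borel sets of diameter at most $\delta$ whose union has probability at least $1-\delta$. A sample point in one of these sets is within $\delta$ of its nearest neighbour, unless it is alone in that set. By the strong law, the upper limit is at most $2\delta$.

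(ii) An index $j$ can be the image only of the first element of $N^{-1}(j)$ and of its own successor in the list $N^{-1}(N(j))$. The distance bound follows from the triangle inequality and the ordering of the lists. Suppose that $N^*(i)=j\ne N(i)$. Then $j$ precedes $i$ in a list, and $N^*(j)$ is either an earlier element of that list or $N(i)$. In both cases $N^*(j)\ne i$. So every 2-cycle of $N^*$ is a 2-cycle of $N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mutual}]
Let $k=\lceil0.49n\rceil$. The event requires $k$ disjoint 2-cycles, so we may assume $2k\le n$.

Consider the pairs $\{i,k+i\}$, $i\le k$. For $j>k$, let $\phi(j)$ be the nearest neighbour of $j$ among $1,\dots,k$, with ties broken by the $\vartheta_{ji}$. If all $k$ pairs are 2-cycles, then $\phi(k+i)=i$ for all $i\le k$. Given $X_1,\dots,X_k$, the $\phi(j)$ are i.i.d.\ with some law $(v_1,\dots,v_k)$. The conditional probability is therefore at most $v_1\cdots v_k\le k^{-k}$.

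Exchangeability, a union bound over all families of $k$ disjoint pairs, and Stirling's formula give
$$P(W(N)>0.98)\le\binom n{2k}\frac{(2k)!}{2^kk!\,k^k}\le\sqrt2\binom n{2k}\Big(\frac2e\Big)^k.$$
Since $n-2k\le0.02n$, the entropy bound yields $\binom n{2k}\le e^{0.099n}$. Finally, $(2/e)^k\le e^{-0.15n}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hubs}]
The identity follows from $\sum_j\ell_j^2=\#\{(i,i')\colon N(i)=N(i')\}$ and exchangeability. By Lemma~\ref{lem:short}(i), $d(X_i,X_{N(i)})\to0$ in probability for $i=1,2$. If $N(1)=N(2)$, then $d(X_1,X_2)$ is at most the sum of these two distances. Hence $P(N(1)=N(2),\,X_1\ne X_2)\to0$.

On $\{X_1=X_2\}$ the common value is almost surely an atom, so the number $m_n$ of further sample points equal to it tends to infinity. Given the covariates, $N(1)=N(2)$ then has probability at most $1/m_n$. Dominated convergence completes the proof.
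\end{proof}

\subsection{Proofs of Section~\ref{sec:measure}}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Choose an orthonormal system consisting of $e_0$ and one vector $e_{[v]}$ for each nonempty finite binary word $v$. Put $t_j=(j+1)^{-1/2}$ and $t_\infty=0$. Let $U$, $\omega$ and $\lambda$ be independent, where $U$ is uniform on $[0,1]$, $\omega$ is a sequence of fair bits, and
$$P(\lambda=\infty)=\frac12,\qquad P(\lambda=j)=\frac1{2j(j+1)}\quad(j\ge1).$$
Define
$$X=Ue_0+\sum_{j=1}^{\lambda}(t_{j-1}-t_j)^{1/2}e_{[\omega_1\dots\omega_j]},$$
and let $Y=1$ if $\lambda=\infty$ and $Y=2$ otherwise. Since $\|X\|^2-\langle X,e_0\rangle^2=1-t_\lambda$, the response is a function of $X$. For each $j$, the range of $X$ lies within $t_j^{1/2}$ of a bounded finite-dimensional set, so the support is compact.

Call the first $\lambda$ bits of $\omega$ the \emph{word} of $X$. If the words of $X_i$ and $X_{i'}$ have a longest common initial segment of length $J$, then
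\begin{equation}\label{eq:dist}
\|X_i-X_{i'}\|^2=(U_i-U_{i'})^2+(t_J-t_{\lambda_i})+(t_J-t_{\lambda_{i'}}).
\end{equation}
This has a continuous distribution, and there are almost surely no ties.

Let $k=\lfloor\log_2(n/(\log n)^5)\rfloor$ and $\delta=t_{k-1}-t_k$. For large $n$ we have $\delta\ge\frac12(k+1)^{-3/2}>(k+1)^{-2}$. Also $t_{j-1}-t_j\ge\delta$ for $j\le k$. Split $[0,1]$ into $k+1$ equal intervals and consider the following events.
\begin{itemize}
\item[(a)] For each word $v$ of length $1,\dots,k$ and each interval, at least two sample points have word $v$ and have $U_i$ in that interval.
\item[(b)] No two of the $n$ bit sequences agree in their first $4k$ bits.
\item[(c)] No word of length $k$ begins more than $2n2^{-k}$ of the bit sequences.
\end{itemize}
For large $n$ there are at most $n$ cells in (a), each with expected count at least $n2^{-k}/(2(k+1)^3)\ge c(\log n)^2$. The expected counts in (c) are at least $(\log n)^5$. By Chernoff's bound, the failure probabilities of (a) and (c) are summable in $n$. That of (b) is at most $n^22^{-4k}\le16(\log n)^{20}n^{-2}$. So almost surely (a)--(c) hold for all large $n$. Fix such an $n$ and an index $i\le n$.

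Suppose that $\lambda_i<k$. By (a), another point with the same word lies at squared distance less than $\delta$. A point with a different word has $J<k$, so by \eqref{eq:dist} it lies at squared distance at least $t_J-t_{J+1}\ge\delta$. Hence $X_{N(i)}$ has the same word as $X_i$, and $Y_{N(i)}=2$. Points with a common word lie on a line, so such indices $i$ contribute at most two to any in-degree.

Suppose that $\lambda_i\ge k$. By (a), there is another point whose word consists of the first $k$ bits of the word of $X_i$ and whose squared distance from $X_i$ is less than
$$\delta+t_k-t_{\lambda_i}=t_{k-1}-t_{\lambda_i}.$$
By \eqref{eq:dist}, any point with $J<k$ is farther away. By (b), any point with $\lambda_{i'}=\infty$ has $J\le4k-1$. Its squared distance is at least $2t_{4k-1}-t_{\lambda_i}=t_{k-1}-t_{\lambda_i}$, so it is farther away as well. Hence $Y_{N(i)}=2$, and the words of $X_i$ and $X_{N(i)}$ share their first $k$ bits. By (c), such indices contribute at most $2n2^{-k}\le4(\log n)^5$ to any in-degree.

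Finally, $\widehat q_2=1$ implies $\widehat p_{k,l}=\widehat p_k\widehat q_l$ in every cell of the table.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
It suffices to show that $\widehat p_{k,l}\to p_{k,l}$ almost surely for $g=N^*$. Given the covariates and the $\vartheta_{ij}$, the responses are independent. Each of them affects $\widehat p_{k,l}$ by at most $3/n$. McDiarmid's inequality and the Borel--Cantelli lemma yield
$$\widehat p_{k,l}-\frac1n\sum_{i=1}^nQ_k(X_i)Q_l(X_{N^*(i)})\to0\quad\text{a.s.}$$
Given $\delta>0$, choose a Lipschitz function $f\colon\mathcal H\to[0,1]$ with $\ev|Q_l(X)-f(X)|\le\delta$. This is possible because Borel probability measures on metric spaces are inner regular with respect to closed sets. Since the in-degrees are at most two,
\begin{align*}
\frac1n\sum_i|Q_l(X_{N^*(i)})-Q_l(X_i)|&\le\frac3n\sum_i|Q_l(X_i)-f(X_i)|\\
&\quad+\frac1n\sum_i|f(X_{N^*(i)})-f(X_i)|.
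\end{align*}
By the strong law and Lemma~\ref{lem:short}, the upper limit is almost surely at most $3\delta$. As $\delta$ is arbitrary and $n^{-1}\sum_iQ_k(X_i)Q_l(X_i)\to p_{k,l}$, the claim follows.
\end{proof}

\subsection{Proofs of Section~\ref{sec:test}}

Given Lemmas~\ref{lem:mutual} and~\ref{lem:hubs}, the limit law alone could be approached through limit theorems for quadratic forms, such as that of \citet{dJ}. To obtain the rate, we reveal the responses one at a time and replace the unrevealed part of the statistic by a Gaussian vector. This is a form of Lindeberg's method for martingales; compare \citet{Bo}. A final block of conditionally independent terms keeps the Gaussian part nondegenerate. It is handled by the following result.

\begin{Lemma}[\citealp{SZ}, Theorem~2.1, after a linear change of coordinates]\label{lem:SZ}
Let $Y_1,\dots,Y_s$ be independent and let $\xi_j$ be a centred $\mathbb R^\nu$-valued function of $Y_j$. Suppose that $\Xi=\sum_j\xi_j$ has covariance $V\succeq\kappa I$, where $\kappa>0$. Let $D$ be an $\mathbb R^\nu$-valued function of $Y_1,\dots,Y_s$, let $\Theta\ge|D|$, and let $\Theta_j$ be independent of $Y_j$. Then for every convex set $\mathcal E$,
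\begin{align*}
|P(\Xi+D\in\mathcal E)-N(0,V)(\mathcal E)|&\le259\,\frac{\nu^{1/2}}{\kappa^{3/2}}\sum_j\ev|\xi_j|^3+\frac2\kappa\,\ev\big(|\Xi|\Theta\big)\\
&\quad+\frac2\kappa\sum_j\ev\big(|\xi_j||\Theta-\Theta_j|\big).
\end{align*}
\end{Lemma}

We also use a consequence of Azuma's inequality: a centred martingale with increments bounded by numbers $b_i$ has $L^4$-norm at most $C(\sum b_i^2)^{1/2}$.

Identify $r\times r$ matrices with vectors in $\mathbb R^{r^2}$, and let $\tau$ denote the transposition operator on this space. The vectors $\eps_i=\Gamma^{-1/2}(1\{Y_i=k\}-p_k)_{k\le r}$ are i.i.d., bounded and centred, with covariance $I$. Put
$$S=\frac1{\sqrt n}\sum_i\eps_i\eps_{g(i)}',\qquad T=\frac1{\sqrt n}\sum_i\eps_i,\qquad R=\frac1n\sum_j\ell_j\eps_j.$$
With $c_{ij}=1\{g(i)=j\}-\ell_j/n$ we have
\begin{equation}\label{eq:Z}
Z:=\Gamma^{-1/2}B\Gamma^{-1/2}=S-TR'=\frac1{\sqrt n}\sum_{i,j}c_{ij}\eps_i\eps_j'.
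\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Write $\Delta=\Delta(g)$ and $w=W(g)$. We may assume that $\Delta$ is below a small constant, since otherwise there is nothing to prove.

\medskip\noindent\emph{Step 1: Ordering the vertices.}
Call $i,j$ adjacent, and write $a_{ij}=1$, if $g(i)=j$ or $g(j)=i$. Otherwise put $a_{ij}=0$. At least $n/50$ vertices lie in no 2-cycle, and fewer than $n/100$ have $\ell_j>100$. A greedy choice therefore gives at least $n/10200$ pairwise nonadjacent vertices which lie in no 2-cycle and have $\ell_j\le100$. Relabel them as $h+1,\dots,n$.

Any set of $s$ vertices spans at most $s$ edges, so it contains a vertex adjacent to at most two others in the set. Removing such vertices one at a time, we label the remaining vertices $h,h-1,\dots,1$. Then
\begin{equation}\label{eq:back}
\sum_{i<j}a_{ij}\le101\qquad\text{for every }j.
\end{equation}

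\medskip\noindent\emph{Step 2: Conditional means and covariances.}
Let $F$ be the part of the last sum in \eqref{eq:Z} with $i\ne j$ and $\min\{i,j\}\le h$. Thus
$$F=\sum_{i\le h}\sum_{j>i}\beta_{ij}\eps_j,\qquad\beta_{ij}x=n^{-1/2}(c_{ij}\eps_ix'+c_{ji}x\eps_i').$$
The linear map $\beta_{ij}\colon\mathbb R^r\to\mathbb R^{r^2}$ is a centred function of $\eps_i$, and
$$|\beta_{ij}|\le C\gamma_{ij},\qquad\gamma_{ij}=n^{-1/2}\Big(a_{ij}+\frac{\ell_i+\ell_j}n\Big).$$
For $0\le m\le h$ let $\F_m=\sigma(Y_1,\dots,Y_m)$ and
$$M_m=\ev(F|\F_m),\qquad V_m=\Var(F|\F_m),\qquad\widetilde V_m=\ev(V_h|\F_m).$$
Put $\alpha_{j,m}=\sum_{i\le m}\beta_{ij}$ for $j>m$. By orthogonality,
$$V_m=\sum_{j>m}\alpha_{j,m}\alpha_{j,m}'+\sum_{m<i\le h}\sum_{j>i}\ev\beta_{ij}\beta_{ij}',$$
and $\widetilde V_m$ is the same expression restricted to $j>h$. In particular $V_m\succeq\widetilde V_m$. The increments are
\begin{align*}
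D_m&:=M_m-M_{m-1}=\alpha_{m,m-1}\eps_m,\\
\Lambda_m&:=V_m-V_{m-1}=-\alpha_{m,m-1}\alpha_{m,m-1}'+\sum_{j>m}\zeta_{mj},\\
\widetilde\Lambda_m&:=\widetilde V_m-\widetilde V_{m-1}=\sum_{j>h}\zeta_{mj},
\end{align*}
where $\zeta_{mj}=\alpha_{j,m-1}\beta_{mj}'+\beta_{mj}\alpha_{j,m-1}'+\beta_{mj}\beta_{mj}'-\ev\beta_{mj}\beta_{mj}'$. It follows that
\begin{equation}\label{eq:cancel}
\ev(D_m|\F_{m-1})=0,\qquad\ev(D_mD_m'+\Lambda_m|\F_{m-1})=0.
\end{equation}

Let $s_j=n^{-1/2}+\ell_j/n$. By \eqref{eq:back}, $\sum_{i<j}\gamma_{ij}^2\le Cs_j^2$. Hence $\|\alpha_{j,m}\|_4\le Cs_j$ and $\|\zeta_{mj}\|_2\le C\gamma_{mj}s_j$. With $\eta_m=\sum_{j>m}\gamma_{mj}s_j$ we obtain
$$\|D_m\|_4\le Cs_m,\qquad\|\Lambda_m\|_2\le C(s_m^2+\eta_m),\qquad\|\widetilde\Lambda_m\|_2\le C\eta_m.$$
Since $\sum_ja_{mj}\le\ell_m+1$, $\sum_j\ell_j=n$ and $\sum_j\ell_j^2=n^2\Delta$,
$$\eta_m\le C\Big(\frac{\ell_m+1}n+\frac\Delta{\sqrt n}+b_m\Big),\qquad b_m=n^{-3/2}\sum_{j>m}a_{mj}\ell_j.$$
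By \eqref{eq:back}, $\sum_mb_m\le101n^{-1/2}$. Using also $s_m\le2$, $\sum_ms_m\le\sqrt n+1$ and $\Delta\ge1/n$, we find
$$\sum_m\eta_m^2\le C\Delta,\qquad\sum_m(s_m^3+s_m\eta_m)\le C(\Delta+n^{-1/2}).$$
Consequently,
\begin{gather}
\sum_{m\le h}\ev|\widetilde\Lambda_m|^2\le C\Delta,\label{eq:sum1}\\
\sum_{m\le h}\ev\big(|D_m|^3+|D_m||\Lambda_m|+|\Lambda_m|^2\big)\le C(\Delta+n^{-1/2}).\label{eq:sum2}
\end{gather}

\medskip\noindent\emph{Step 3: Nondegeneracy.}
A direct computation gives
$$\ev\beta_{ij}\beta_{ij}'=n^{-1}\big((c_{ij}^2+c_{ji}^2)I+2c_{ij}c_{ji}\tau\big).$$
Replacing every $c_{ij}$ by $1\{g(i)=j\}$ changes the sum of these matrices, over any collection of pairs, by at most
$$\frac Cn\sum_{i<j}\Big(a_{ij}\frac{\ell_i+\ell_j}n+\frac{(\ell_i+\ell_j)^2}{n^2}\Big)\le C\Delta.$$
After the replacement, a 2-cycle contributes $2(I+\tau)/n\succeq0$, and any other edge contributes $I/n$. Every edge has an endpoint in $\{1,\dots,h\}$. Each $j>h$ supplies an edge $\{j,g(j)\}$ that is not a 2-cycle. With $\Omega=I+w\tau$ and $\kappa=1/30000$ we get, for small $\Delta$,
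$$|V_0-\Omega|\le C\Delta,\qquad\widetilde V_0\succeq\Big(\frac1{10200}-C\Delta\Big)I\succeq2\kappa I.$$
Now $(\widetilde V_m)$ is a martingale and $V_m\succeq\widetilde V_m$. By \eqref{eq:sum1} and Doob's inequality, the event
$$E_1=\{V_m\succeq\kappa I\text{ for all }m\le h\}$$
satisfies $P(E_1^c)\le C\Delta$.

\medskip\noindent\emph{Step 4: Gaussian interpolation.}
Fix $z$ and let $\mathcal E=\{x\colon\mathcal Q_w(x)\le z\}$. For $V\succeq0$ put $u(x,V)=N(x,V)(\mathcal E)$. Since $\mathcal Q_w$ is the quadratic form of $\Omega^{-1}$, we have $u(0,\Omega)=G(z)$.

On $\{V\succeq\kappa I/2\}$ the $x$-derivatives of $u$ up to order four are bounded by $C$, uniformly in $z$. This is seen by differentiating the Gaussian density. By the heat equation, the derivative in $V$ in a symmetric direction $\Lambda$ is $\frac12\langle\nabla^2u,\Lambda\rangle$. Therefore, if $V\succeq\kappa I$ and $V+\Lambda\succeq0$,
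\begin{multline}\label{eq:taylor}
\big|u(x+D,V+\Lambda)-u(x,V)-\langle\nabla u,D\rangle-\tfrac12\langle\nabla^2u,DD'+\Lambda\rangle\big|\\
\le C\big(|D|^3+|D||\Lambda|+|\Lambda|^2\big),
\end{multline}
with the derivatives taken at $(x,V)$. For $|\Lambda|\le\kappa/2$ this is Taylor's formula. For $|\Lambda|>\kappa/2$ the left side is at most $C(1+|D|^2+|\Lambda|)\le C(|D|^3+|\Lambda|^2)$.

Let $\sigma$ be the first $m\le h$ at which $V_m\succeq\kappa I$ fails, and let $\sigma=h$ if there is none. Apply \eqref{eq:taylor} to the $m$-th step on the event $\{\sigma\ge m\}\in\F_{m-1}$, and sum over $m$. By \eqref{eq:cancel} and \eqref{eq:sum2},
$$|\ev u(M_\sigma,V_\sigma)-u(0,V_0)|\le C(\Delta+n^{-1/2}).$$
We have $\sigma=h$ on $E_1$. Both $V_0$ and $\Omega$ dominate $\kappa I$, so $|u(0,V_0)-u(0,\Omega)|\le C\Delta$. Hence
\begin{equation}\label{eq:interp}
|\ev u(M_h,V_h)-G(z)|\le C(\Delta+n^{-1/2}).
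\end{equation}

\medskip\noindent\emph{Step 5: The last block.}
Let $E_2=\{|T|\le c\sqrt n\}$, with $c$ so small that $\widehat\Gamma\succeq\Gamma/2$ on $E_2$. Then $P(E_2^c)\le C/n$. On $E_2$ the matrix $H=\widehat\Gamma^{-1/2}\Gamma^{1/2}$ satisfies $|H-I|\le C|T|/\sqrt n$, and \eqref{eq:form} gives $\I_n(g)=\mathcal Q_w(HZH')$.

Put $T_1=n^{-1/2}\sum_{j>h}\eps_j$ and $T_2=n^{-1/2}\sum_{j>h}\ell_j\eps_j$. Then
$$Z-F=-n^{-3/2}\sum_{i\le h}\ell_i\eps_i\eps_i'-n^{-1/2}T_1T_2',\qquad|Z|\le|S|+C|T|.$$
With $J=(S,T,T_1,T_2)$, the remainder $D=(HZH'-F)1_{E_2}$ thus satisfies
$$|D|\le\Theta:=Cn^{-1/2}(1+|J|^2).$$
By \eqref{eq:back}, and since $\ell_j\le100$ for $j>h$, the vector $J$ is the last term of a martingale with $n$ increments bounded by $Cn^{-1/2}$. So $\|J\|_4\le C$.

For $j>h$, let $\Theta_j$ be obtained from $\Theta$ by replacing $\eps_j$ with zero. This changes $J$ by at most $Cn^{-1/2}$. Hence $\|\Theta\|_2\le Cn^{-1/2}$ and $\ev|\Theta-\Theta_j|\le C/n$.

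Given $\F_h$, the sum $F-M_h=\sum_{j>h}\alpha_{j,h}\eps_j$ has independent centred terms and covariance $V_h$. Its terms are bounded by $C\sum_{i<j}\gamma_{ij}\le Cn^{-1/2}$, so $\|F-M_h\|_2\le C$. On $E_1\in\F_h$, apply Lemma~\ref{lem:SZ} conditionally to the convex set $\mathcal E-M_h$. After taking expectations, each of the three error terms is at most $Cn^{-1/2}$. Thus
$$|P(F+D\in\mathcal E)-\ev u(M_h,V_h)|\le Cn^{-1/2}+P(E_1^c).$$
On $E_2$ the events $\{F+D\in\mathcal E\}$ and $\{\I_n(g)\le z\}$ coincide. Together with \eqref{eq:interp}, this proves \eqref{eq:BE}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Under $\mathcal H_0$ the responses are independent of $N$. Conditioning on $N$ and applying (i), we bound the error by
$$C\big(\ev\Delta(N)+n^{-1/2}\big)+P(W(N)>0.98).$$
The claim follows from Lemmas~\ref{lem:mutual} and~\ref{lem:hubs}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:test}]
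(i) Argue as above. Lemma~\ref{lem:short}(ii) gives $\Delta(N^*)\le2/n$ and $W(N^*)\le W(N)$.

(ii) By the proof of Theorem~\ref{thm:est}, $n^{-1/2}\widehat\Gamma^{-1/2}B\widehat\Gamma^{-1/2}$ converges almost surely to the symmetric matrix
$$M=\Gamma^{-1/2}(p_{k,l}-p_kp_l)_{k,l\le r}\,\Gamma^{-1/2}.$$
The entries of $\Gamma^{-1}$ are $1\{k=l\}/p_k+1/p_K$, and the full $K\times K$ matrix $(p_{k,l}-p_kp_l)$ has zero row and column sums. Therefore $|M|^2=r\psi(X,Y)$. By Lemma~\ref{lem:mutual} and the Borel--Cantelli lemma, almost surely $W(N^*)\le0.98$ for all large $n$. Now apply \eqref{eq:form}.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:sharp}}

Here the $\eps_i$ are fair signs. Whenever $T^2<n$,
\begin{equation}\label{eq:binary}
\sqrt{\I_n(g)}=\frac{|Z|}{(1-T^2/n)\sqrt{1+W(g)}}.
\end{equation}
Let $\xi,\xi'$ be independent standard normal variables.

\begin{proof}[Proof of (i)]
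Take orthonormal vectors $e_a$ and $e_{a,b}$, for $a\le m$ and $b\le n^3$. Let $X=3e_a+Ue_{a,b}$, where $a$, $b$ and $U\in[0,1]$ are independent and uniform. Let $n_a$ be the number of sample points in cluster $a$.

With probability $1-O(1/n)$, all $b_i$ are distinct and all $n_a\ge2$. Squared distances within a cluster are then $U_i^2+U_j^2$. So in each cluster the point with the smallest $U_i$ is the nearest neighbour of all the others. On this event $\Delta(N)=\sum_a(n_a/n)^2+O(1/n)$. Since $(\sum_a(n_a/n)^2)^2\le\sum_a(n_a/n)^3$, we obtain
\begin{equation}\label{eq:star}
\ev\Delta(N)=1/m+O(1/n),\qquad\ev\Delta(N)^2\le C/m^2.
\end{equation}
Lemma~\ref{lem:hubs} now gives the stated value of $\rho_n$.

Fix a map $g$ of this form, and let $A$ be the set of its $n-2m$ vertices of in-degree zero. The variable $R$ depends only on the signs outside $A$. We have
$$Z=M+\frac1{\sqrt n}\sum_{i\in A}\eps_i(\eps_{g(i)}-R),\qquad M=\frac1{\sqrt n}\sum_{i\notin A}\eps_i(\eps_{g(i)}-R),$$
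and $\ev M^2\le12m/n\le Cn^{-1/2}$. Given the signs outside $A$, the sum over $A$ has independent terms. Its variance $V$ satisfies $1-R^2-8m/n\le V\le1-R^2$.

If $R^2\le1/2$, then $V\ge1/4$. The function $x\mapsto P(|x+\sqrt V\xi|\le1)$ is then even, with a bounded second derivative. By the classical Berry--Esseen theorem, the conditional probability of $\{|Z|\le1-n^{-1/2}\}$ is at least
$$P\big(|\xi|\le V^{-1/2}\,\big|\,V\big)-CM^2-Cn^{-1/2}\ge G(1)+cR^2-CM^2-Cn^{-1/2}.$$
Moreover, $\ev R^2=\Delta(g)$, $\ev R^4\le3\Delta(g)^2$ and $P(T^2>\sqrt n)\le n^{-1/2}$. By \eqref{eq:binary} and Markov's inequality,
$$P(\I_n(g)\le1)\ge G(1)+c\Delta(g)-C\Delta(g)^2-Cn^{-1/2}.$$
Average over $g=N$, use \eqref{eq:star}, and take $C_0$ large.
\end{proof}

\begin{proof}[Proof of (ii)]
Suppose that, along a sequence of such maps with $n\to\infty$, the left side $\delta_n$ of \eqref{eq:BE} is $o(n^{-1/2})$. Passing to a subsequence, we may assume that $n^{-1}\sum_j(\ell_j-1)^2\to\sigma^2\in[0,1]$. Put $\widetilde T=\sqrt nR$ and $\theta_n=\pi\sqrt{n(1+W(g))}$. By the central limit theorem, $(T,\widetilde T)$ converges in distribution to $(\xi,\xi+\sigma\xi')$.

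By \eqref{eq:Z} and \eqref{eq:binary},
$$\theta_n\sqrt{\I_n(g)}=\pi\big|\sqrt nS-T\widetilde T\big|+o_P(1),$$
and $\sqrt nS$ is an integer with the parity of $n$. Hence
$$(-1)^n\,\ev\cos\big(\theta_n\sqrt{\I_n(g)}\big)\to\ev\cos\big(\pi\xi(\xi+\sigma\xi')\big)=\mathrm{Re}\,(1+\pi^2\sigma^2-2\pi i)^{-1/2}>0.$$
On the other hand, $\ev\cos(\theta_n|\xi|)\to0$. For $t>0$, the function $x\mapsto\cos(\theta_n\min\{x,t\})$ has total variation at most $\theta_nt$ on $[0,\infty)$. It follows that
$$\big|\ev\cos\big(\theta_n\sqrt{\I_n(g)}\big)-\ev\cos(\theta_n|\xi|)\big|\le(\theta_nt+2)\delta_n+4P(|\xi|>t).$$
Letting first $n\to\infty$ and then $t\to\infty$ gives a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Athreya et~al.(2026)]{ABD}
S.~Athreya, B.~B. Bhattacharya, Y.~Dahiya, K.~Das, S.~Ghoshal, S.~Maniyar and E.~S. Roy, 2026. Third and fourth moment phenomena for monochromatic edges and applications to graph-based two-sample tests. arXiv:2610.29215.

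\bibitem[Azadkia and Chatterjee(2021)]{AC}
M.~Azadkia and S.~Chatterjee, 2021. A simple measure of conditional dependence. \emph{The Annals of Statistics}, 49:3070--3102.

\bibitem[Bolthausen(1982)]{Bo}
E.~Bolthausen, 1982. Exact convergence rates in some martingale central limit theorems. \emph{The Annals of Probability}, 10:672--688.

\bibitem[C\'erou and Guyader(2006)]{CG}
F.~C\'erou and A.~Guyader, 2006. Nearest neighbor classification in infinite dimension. \emph{ESAIM: Probability and Statistics}, 10:340--355.

\bibitem[Chatterjee(2021)]{C21}
S.~Chatterjee, 2021. A new coefficient of correlation. \emph{Journal of the American Statistical Association}, 116:2009--2022.

\bibitem[Chatterjee(2024)]{C24}
S.~Chatterjee, 2024. A survey of some recent developments in measures of association. In \emph{Probability and Stochastic Processes}, pages 109--128. Springer.

\bibitem[Chen et~al.(2026)]{CHC}
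Y.~Chen, S.~He and X.~Chen, 2026. Directional dependence in metric spaces: measuring strength and quantifying uncertainty. arXiv:2612.11143.

\bibitem[de~Jong(1987)]{dJ}
P.~de Jong, 1987. A central limit theorem for generalized quadratic forms. \emph{Probability Theory and Related Fields}, 75:261--277.

\bibitem[Deb et~al.(2020)]{DGS}
N.~Deb, P.~Ghosal and B.~Sen, 2020. Measuring association on topological spaces using kernels and geometric graphs. arXiv:2010.01768.

\bibitem[Hanneke et~al.(2021)]{HKSW}
S.~Hanneke, A.~Kontorovich, S.~Sabato and R.~Weiss, 2021. Universal Bayes consistency in metric spaces. \emph{The Annals of Statistics}, 49:2129--2150.

\bibitem[H\"ormann and Strenger(2024)]{HS}
S.~H\"ormann and D.~Strenger, 2024. Azadkia--Chatterjee's dependence coefficient for infinite dimensional data. arXiv:2405.07732.

\bibitem[H\"ormann and Strenger-Galvis(2025)]{HSG}
S.~H\"ormann and D.~Strenger-Galvis, 2025. Quantifying and testing dependence to categorical variables. arXiv:2509.10268.

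\bibitem[Huang and Sen(2022)]{HuS}
Z.~Huang and B.~Sen, 2022. A kernel measure of dissimilarity between $M$ distributions. arXiv:2210.00634.

\bibitem[Preiss(1983)]{P}
D.~Preiss, 1983. Dimension of metrics and differentiation of measures. In \emph{General Topology and its Relations to Modern Analysis and Algebra V (Prague, 1981)}, pages 565--568.

\bibitem[Shao and Zhang(2022)]{SZ}
Q.-M. Shao and Z.-S. Zhang, 2022. Berry--Esseen bounds for multivariate nonlinear statistics with applications to M-estimators and stochastic gradient descent algorithms. \emph{Bernoulli}, 28:1548--1576.

\bibitem[Stone(1977)]{St}
C.~J. Stone, 1977. Consistent nonparametric regression. \emph{The Annals of Statistics}, 5:595--645.

\bibitem[Zhu and Chen(2021)]{ZC}
Y.~Zhu and H.~Chen, 2021. Limiting distributions of graph-based test statistics on sparse and dense graphs. arXiv:2108.07446.

\end{thebibliography}
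\end{document}
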